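\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Sm}{\mathfrak S_m}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Symplectic quotients of solvmanifolds]{Simply connected holomorphic symplectic quotients of solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the quotient of a complex symplectic nilmanifold or solvmanifold by a finite group of affine automorphisms has a simply connected holomorphic symplectic resolution, then it is bimeromorphic to a product of a torus quotient and of Bogomolov--Guan manifolds. In particular, Guan's method yields no non-K\"ahler building blocks other than the ones he found.
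\end{abstract}

\maketitle

\section{Introduction}

Simply connected holomorphic symplectic manifolds can be produced from complex tori by dividing by a finite group and resolving the singularities (Kummer surfaces and their generalizations, see \cite{Beauville}). Guan discovered that the torus may be replaced by a suitable nilmanifold, and that the outcome is then not K\"ahler \cite{GuanII,GuanIII}. Bogomolov recovered these manifolds from Douady spaces of points on primary Kodaira surfaces \cite{Bogomolov}. Leaving aside products and bimeromorphic modifications of K\"ahler examples, they are the only known series of compact simply connected non-K\"ahler holomorphic symplectic manifolds, and it is an open problem whether there are others (see the introduction of \cite{KRO}). The first place to look is Guan's construction itself. Many complex symplectic nilmanifolds and solvmanifolds are now available \cite{BFLM,BFLT}, and one may try to divide any of them by any finite group.

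In this paper, we determine all the non-K\"ahler building blocks obtained in this way, in every dimension. Let $M$ be the quotient of a simply connected Lie group by a cocompact lattice, endowed with a left-invariant complex structure and a left-invariant holomorphic symplectic form. Let $Y$ be the quotient of $M$ by a finite group of affine symplectic automorphisms. We show that, if $Y$ is bimeromorphic to a simply connected holomorphic symplectic manifold $X$, then $Y$ is the product of a torus quotient and of explicit spaces $Y_m(S)$, each attached to a primary Kodaira surface $S$ and an integer $m\ge 3$. The same holds for singular $X$, provided its regular part is simply connected. If $X$ is a resolution of $Y$, then the factors $Y_m(S)$ are exactly the quotients resolved by Guan and Bogomolov (Theorem \ref{thm:main}). When moreover $h^{2,0}(X)=1$, it follows that $X$ is bimeromorphic either to a K\"ahler manifold or to a Bogomolov--Guan manifold.

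The starting point is that the orbifold fundamental group of $Y$ is generated by {\em symplectic reflections}. This is a global form of a theorem of Verbitsky \cite{Verbitsky}, and it follows from Reid's discrepancy computation for quotient singularities \cite{Reid}. We then classify the Lie algebras on which such a group can act. The main step is to exclude invariant vectors. They would span a symplectic space, and the closedness of the symplectic form embeds this space as a null subspace for a Hermitian form of signature $(1,3)$, which is impossible. What remains is a reflection representation with an invariant multiplication. This singles out the symmetric groups, and the Jacobi identity then produces the Lie algebra of a Kodaira surface. The fundamental group of the surface is read off from the reflections, much as the root lattice is for complex crystallographic reflection groups \cite{BS,Popov}.

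In the last section, we show that for nilmanifolds with nilpotent complex structure no assumption on the finite group or on the symplectic form is needed. We do not discuss which torus quotients have symplectic resolutions, and the general existence problem, for manifolds which are not of this quotient type, remains open.

\section{Nilmanifolds attached to Kodaira surfaces}
\label{sec:models}

Let $L$ be a connected, simply connected real Lie group with Lie algebra $\fl$, endowed with a left-invariant complex structure $J$ and a left-invariant holomorphic symplectic form $\sigma$. Put $\dim_{\mathbb C}L=2n$. Thus $\sigma$ is a non-degenerate alternating complex bilinear form on $(\fl,J)$, and
\begin{equation}
\label{eqn:closed}
\sigma([z,x],y)+\sigma(x,[z,y])=\sigma(z,[x,y])\qquad (x,y,z\in\fl).
\end{equation}
By an {\em affine map} we mean a map $x\mapsto g\varphi(x)$, where $g\in L$ and $\varphi$ is an automorphism of $L$ preserving $J$ and $\sigma$. The induced automorphism of $\fl$ is its {\em linear part}. A group $\Gamma$ of affine maps is called {\em crystallographic} if its subgroup $\Lambda$ of left translations is a cocompact lattice in $L$ and its group $W\cong\Gamma/\Lambda$ of linear parts is finite. The spaces
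\[
Y:=\Gamma\backslash L
\]
are precisely the quotients considered in the introduction. They are compact and normal.

An element of $\Gamma$ with a fixed point has finite order. Its differential at that point, read in a left-invariant frame, is its linear part $w$, which is symplectic. We call the element a {\em reflection} if $w-1$ has complex rank $2$, and we also call $w$ a {\em symplectic reflection}. Denote by $Y^\circ\subset Y$ the image of the set of points with trivial stabilizer, and by $\Omega$ the nowhere vanishing holomorphic $2n$-form induced by $\sigma^n$ on $Y^\circ$.

We now describe the basic examples. Let $\fu$ be the direct sum of $\mathbb R$ and of the three-dimensional real Heisenberg algebra, and let $\fz$ be its two-dimensional centre. Any complex structure on $\fu$ which preserves $\fz$ is integrable, and any non-zero $(2,0)$-form $\eta$ on $\fu$ is then closed. Let $K$ be the corresponding simply connected group, and identify its centre $Z$ with $\fz$. The quotients
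\[
S=\Theta\backslash K,
\]
where $\Theta\subset K$ is a lattice, are the primary Kodaira surfaces \cite{Kodaira,BHPV}. Put $\Theta_Z:=\Theta\cap Z$. Then $S$ is a principal bundle $\pi:S\to B$ over the elliptic curve $B=K/\Theta Z$, with fibre $T=Z/\Theta_Z$. The commutator subgroup of $\Theta$ is generated by one element $\lambda\in\Theta_Z$. The {\em degree} of $S$ is the largest integer $d$ such that $\lambda\in d\,\Theta_Z$. It is the order of the torsion of $H_1(S,\mathbb Z)$.

Fix $m\ge 3$. Let $K^m_0\subset K^m$ be the subgroup of tuples whose images in $K/Z\cong\mathbb C$ add up to zero, and put
\[
N_m:=K^m_0/Z,
\]
where $Z$ is embedded diagonally. The symmetric group $\Sm$ acts on $N_m$. Let $V_m\subset\mathbb R^m$ be the hyperplane $\sum a_i=0$, with the standard scalar product. For $a,b\in V_m$, write $ab$ for the coordinatewise product, and
\[
a*b:=ab-\frac{\langle a,b\rangle}{m}(1,\dots,1)
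\]
for its orthogonal projection to $V_m$. The Lie algebra of $N_m$ is
\begin{equation}
\label{eqn:model}
\fn_m=V_m\otimes\fu,\qquad [a\otimes x,b\otimes y]=(a*b)\otimes[x,y].
\end{equation}
Its centre is $V_m\otimes\fz$. It carries the complex structure coming from $\fu$ and the holomorphic symplectic form $\langle\ ,\ \rangle\otimes\eta$. The symplectic reflections in $\Sm$ are the transpositions.

For $u\in K$ and $i\ne j$, consider the tuple with $u$ in place $i$, with $u^{-1}$ in place $j$, and with $1$ elsewhere. We denote it, as well as its class in $N_m$, by $u_{ij}$. Thus $u_{ij}=\exp((e_i-e_j)\otimes\log u)$.

\begin{lemma}
\label{lemma:roots}
Let $\tau$ be the transposition $(i\,j)$ and let $g\in N_m$. The map $x\mapsto g\tau(x)$ has a fixed point if and only if $g=u_{ij}$ for some $u\in K$.
\end{lemma}

\begin{proof}
If $p$ is a fixed point, then $g=p\,\tau(p)^{-1}$, so $\tau(g)=g^{-1}$. Hence $\log g$ lies in the $(-1)$-eigenspace of $\tau$, which is $(e_i-e_j)\otimes\fu$. Conversely, if $g=u_{ij}$, then $\exp(\frac12\log g)$ is fixed.
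\end{proof}

Let $\Lambda_m(S)\subset N_m$ be the subgroup generated by the $u_{ij}$ with $u\in\Theta$, and define
\[
\Gamma_m(S):=\Lambda_m(S)\rtimes\Sm,\qquad Y_m(S):=\Gamma_m(S)\backslash N_m.
\]
We compare $\Lambda_m(S)$ with the image $\Lambda^+$ of $\Theta^m\cap K_0^m$ in $N_m$. The latter is a lattice, and $\Lambda^+\backslash N_m$ is the manifold used by Bogomolov, namely
\begin{equation}
\label{eqn:Bogomolov}
\Big\{(p_1,\dots,p_m)\in S^m\ :\ \sum\pi(p_i)=0\Big\}\Big/T.
\end{equation}

\begin{lemma}
\label{lemma:index}
The group $\Gamma_m(S)$ is the subgroup of $\Lambda^+\rtimes\Sm$ generated by all the reflections, and its index is $m\cdot\gcd(m,d)$. In particular, it is crystallographic. Moreover, $\Lambda_m(S)$ contains the class of $(\lambda,1,\dots,1)$, and $u_{ij}\in\Lambda^+$ only if $u\in\Theta$.
\end{lemma}

\begin{proof}
If $u_{12}\in\Lambda^+$, then $(uz,u^{-1}z,z,\dots,z)\in\Theta^m$ for some $z\in Z$. Since $m\ge3$, we get $z\in\Theta$ and then $u\in\Theta$. Together with Lemma \ref{lemma:roots}, this identifies the subgroup generated by the reflections.

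Consider the product homomorphism $P:\Theta^m\to\Theta/[\Theta,\Theta]$. The commutator of $u_{12}$ and $v_{13}$ is $([u,v],1,\dots,1)$, and any element of $\Theta^m$ can be brought to the form $(\theta,1,\dots,1)$ by multiplying it with suitable elements $u_{1j}$. Therefore $\ker P$ is generated by the $u_{ij}$ with $u\in\Theta$, and it contains $(\lambda,1,\dots,1)$. On the other hand, $\Theta^m\cap K^m_0=P^{-1}(\Theta_Z/\mathbb Z\lambda)$, and the kernel of its projection to $N_m$ is the diagonal copy of $\Theta_Z$. It follows that
\[
\Lambda^+/\Lambda_m(S)\cong\Theta_Z/(\mathbb Z\lambda+m\Theta_Z),
\]
which has order $m\cdot\gcd(m,d)$.
\end{proof}

We recall the result of Guan and Bogomolov \cite{GuanII,GuanIII,Bogomolov}, in the form given in \cite[Section 2]{KRO}. If $m$ divides $d$, then the manifold (\ref{eqn:Bogomolov}) has a connected $\Sm$-equivariant \'etale cover of degree $m^2$ whose quotient by $\Sm$ admits a simply connected holomorphic symplectic resolution. This resolution, of dimension $2m-2$, is the {\em Bogomolov--Guan manifold} $Q_m(S)$. It has $b_2=6$ and is not bimeromorphic to a K\"ahler manifold (see \cite[Section 1]{KRO}).

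\section{Reflections and fundamental groups}
\label{sec:reflections}

Throughout this section, $\Gamma$ is a crystallographic group and $Y=\Gamma\backslash L$. We consider a connected normal compact complex space $X$ whose regular part $X_\reg$ has a nowhere vanishing holomorphic $2n$-form, and a bimeromorphic map $f:X\dashrightarrow Y$. Choose a dense Zariski open subset $U\subset X_\reg$ which $f$ maps isomorphically onto a Zariski open subset of $Y^\circ$. The preimage of $f(U)$ in $L$ is connected, and so it defines a surjective monodromy homomorphism $\rho:\pi_1(U)\to\Gamma$.

The next lemma is the computation behind the Reid--Tai criterion \cite{Reid}. We include it since no projectivity is available.

\begin{lemma}
\label{lemma:age}
Let $D$ be a component of codimension one of $X_\reg\setminus U$, and let $\gamma$ be the image under $\rho$ of a small loop around $D$. Then $\gamma$ is either trivial or a reflection.
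\end{lemma}

\begin{proof}
Near a general point of $D$, the map $f$ is holomorphic. Choose a polydisc around this point, with coordinates $(t,v)\in\mathbb C\times\mathbb C^{2n-1}$, in which the complement of $U$ is $\{t=0\}$. We may assume that $f$ maps it to a chart $\mathbb B/H$ of $Y$, where $H\subset\Gamma$ is a stabilizer acting linearly on a ball $\mathbb B\subset\mathbb C^{2n}$. Up to conjugation, $\gamma\in H$. Let $r$ be its order and $\zeta=e^{2\pi i/r}$.

After the substitution $t=s^r$, the map $f$ lifts over $\{s\neq0\}$ to a map $F(s,v)$ with values in $\mathbb B$. It extends holomorphically across $s=0$, being bounded. Replacing $\gamma$ by its inverse if necessary, we have $F(\zeta s,v)=\gamma F(s,v)$. Diagonalize $\gamma$, with eigenvalues $\zeta^{a_j}$, $0\le a_j<r$. The $j$-th component of $F$ is then divisible by $s^{a_j}$. As $\gamma$ is symplectic, its eigenvalues different from $1$ come in $k$ pairs of inverses, where $2k$ is the rank of $\gamma-1$. Hence $\sum a_j=rk$.

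Write $f^*\Omega=h(t,v)\,dt\wedge dv$ on $\{t\neq0\}$. If $k=0$, then $r=1$ and $h$ is holomorphic along $D$. If $k\ge1$, the Jacobian of $F$ is divisible by $s^{rk-1}$, and therefore so is $s^{r-1}h(s^r,v)$. Thus $h$ is holomorphic and vanishes to order at least $k-1$ along $D$.

This applies to every $D$. By Hartogs' theorem, $f^*\Omega$ extends holomorphically to $X_\reg$. Its quotient by a nowhere vanishing form is a holomorphic function on $X_\reg$, which is constant because $X$ is normal and compact. Consequently $f^*\Omega$ has no zeros, and $k\le1$.
\end{proof}

\begin{proposition}
\label{prop:global}
Let $R\subset\Gamma$ be the normal subgroup generated by the reflections. Then $\Gamma/R$ is a quotient of $\pi_1(X_\reg)$. In particular, if $X_\reg$ is simply connected, then $\Gamma$ is generated by reflections.
\end{proposition}

\begin{proof}
The map $\pi_1(U)\to\pi_1(X_\reg)$ is surjective, and its kernel is normally generated by small loops around the divisors contained in $X_\reg\setminus U$. By Lemma \ref{lemma:age}, $\rho$ maps this kernel into $R$.
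\end{proof}

The local counterpart is due to Verbitsky \cite{Verbitsky}. We need it for resolutions which may not be projective.

\begin{proposition}
\label{prop:local}
If $X$ is smooth and $f$ is holomorphic, then the stabilizer in $\Gamma$ of any point of $L$ is generated by reflections.
\end{proposition}

\begin{proof}
Let $\mathbb B/H$ be a chart as above, centred at the given point, and put $X':=f^{-1}(\mathbb B/H)$. A resolution of a complex space with quotient singularities induces an isomorphism of fundamental groups \cite[Theorem 7.8]{Kollar}. Since $\mathbb B/H$ is contractible, $X'$ is simply connected. Hence $\pi_1(U\cap X')$ is normally generated by small loops around divisors. This group surjects onto $H$, and we apply Lemma \ref{lemma:age}.
\end{proof}

\begin{corollary}
\label{cor:BG}
If $m$ divides the degree of $S$, then the space resolved by $Q_m(S)$ is $Y_m(S)$.
\end{corollary}

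\begin{proof}
By construction, that space is $\Gamma'\backslash N_m$ for a subgroup $\Gamma'$ of index $m^2$ in $\Lambda^+\rtimes\Sm$. Proposition \ref{prop:global} shows that $\Gamma'$ is generated by reflections. By Lemma \ref{lemma:index}, it is contained in $\Gamma_m(S)$, which has the same index.
\end{proof}

\section{Lie algebras with symplectic reflections}
\label{sec:Lie}

We keep the notation of section \ref{sec:models}, and we assume from now on, until the end of this section, that the crystallographic group $\Gamma$ is generated by reflections. Then $W$ is a finite group of automorphisms of $(\fl,J,\sigma)$ generated by symplectic reflections.

\begin{lemma}
\label{lemma:solvable}
The Lie algebra $\fl$ is solvable, and every $W$-invariant Lie algebra homomorphism $\fl\to\mathbb R$ is zero.
\end{lemma}

\begin{proof}
The group $L$ has a lattice, so it is unimodular. A unimodular Lie group with a left-invariant real symplectic form, here $\mathrm{Re}\,\sigma$, is solvable \cite{Chu,LM}.

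A $W$-invariant homomorphism $\chi:L\to\mathbb R$ defines a homomorphism $\Gamma\to\mathbb R$, which sends the map $x\mapsto g\varphi(x)$ to $\chi(g)$. The latter is zero, as $\Gamma$ is generated by elements of finite order. Thus $\chi$ vanishes on a cocompact lattice, and $\chi=0$.
\end{proof}

We use the usual dictionary between symplectic and quaternionic reflection groups, see \cite{Cohen}. Being finite, $W$ lies in a maximal compact subgroup of $\mathrm{Sp}(\fl,\sigma)$. Hence it preserves a quaternionic Hermitian structure on $\fl$ which induces $J$ and $\sigma$. Write
\[
\fl=\fl_0\oplus\fl_1\oplus\dots\oplus\fl_k,
\]
where $\fl_0=\fl^W$, and the other summands are mutually orthogonal non-trivial irreducible quaternionic representations. All the summands are $J$-stable and mutually $\sigma$-orthogonal. For a symplectic reflection $w$, the map $w-1$ has quaternionic rank one, so $w$ acts non-trivially on exactly one summand. Therefore $W=W_1\times\dots\times W_k$, where $W_i$ is generated by symplectic reflections, has no non-zero invariants in $\fl_i$, and acts trivially on the other summands.

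The simple factor of $\mathbb R[W_i]$ acting on $\fl_i$ is a matrix algebra over $\mathbb R$, $\mathbb C$ or $\mathbb H$. Since $\mathbb H\otimes\mathbb C\cong M_2(\mathbb C)$ and $\mathbb H\otimes\mathbb H\cong M_4(\mathbb R)$, the real representation $\fl_i$ is accordingly of one of three types:
\begin{itemize}
\item[(R)] $\fl_i=V\otimes\fu$, where $V$ is an absolutely irreducible real reflection representation and $\fu$ is a four-dimensional real vector space with trivial action;
\item[(C)] $\fl_i=E\oplus E$, where $E$ is an irreducible complex reflection representation whose algebra of real equivariant endomorphisms is $\mathbb C$;
\item[(H)] $\fl_i$ is irreducible over $\mathbb R$.
\end{itemize}
In type (R), Schur's lemma shows that $J$ comes from a complex structure on $\fu$, and that $\sigma|_{\fl_i}=\langle\ ,\ \rangle\otimes\eta$, where $\langle\ ,\ \rangle$ is an invariant scalar product on $V$ and $\eta$ is a non-zero $(2,0)$-form on $\fu$.

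\begin{proposition}
\label{prop:invariants}
We have $\fl_0=0$, and $\fl_1,\dots,\fl_k$ are ideals of $\fl$.
\end{proposition}

\begin{proof}
Let $i,j\ge1$ be distinct. The representation $\fl_i\otimes\fl_j$ has no invariants under $W_i$ and none under $W_j$, whereas each summand of $\fl$ is fixed by one of these two groups. Hence $[\fl_i,\fl_j]=0$. Equivariance also gives $[\fl_0,\fl_0]\subset\fl_0$, $[\fl_0,\fl_i]\subset\fl_i$ and $[\fl_i,\fl_i]\subset\fl_0\oplus\fl_i$. Put
\[
\fk_i:=[\fl_i,\fl_i]\cap\fl_0.
\]
Since $[\fl_i,\fl_i]$ is $W$-stable, $\fk_i$ is also its projection to $\fl_0$. By the Jacobi identity, $\fk_i$ is an ideal of $\fl_0$ and $[\fk_j,\fl_i]=0$. It follows that $\sum_{i\geq 1}(\fl_i+\fk_i)$ is an ideal of $\fl$. The quotient is solvable and $W$ acts trivially on it, so it vanishes by Lemma \ref{lemma:solvable}. Thus $\fl_0=\sum\fk_i$, and it suffices to prove that each $\fk_i$ is zero.

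Take $z\in\fk_j$ and $x,y\in\fl_i$ in (\ref{eqn:closed}). We obtain $\sigma(\fk_j,\fk_i)=0$. The form $\mathrm{Re}\,\sigma$ is non-degenerate on $\fl_0$, hence on each $\fk_i$, and $\fk_i$ is the orthogonal complement in $\fl_0$ of the sum of the other $\fk_j$. As $\sigma(\fk_j,J\fk_i)=0$, the space $\fk_i$ is $J$-stable. It is therefore a complex symplectic vector space, and
\begin{equation}
\label{eqn:four}
\dim_{\mathbb R}\fk_i\equiv0\pmod 4.
\end{equation}
If $z\in\fk_i$ acts trivially on $\fl_i$, then (\ref{eqn:closed}) gives $\sigma(z,\fk_i)=0$, so $z=0$. Moreover, $\fk_i$ lies in the derived algebra of a solvable Lie algebra. Consequently, $\fk_i$ acts faithfully on $\fl_i$ by nilpotent $W$-equivariant endomorphisms.

In type (H), such endomorphisms vanish. In type (C), $\fk_i$ becomes a real Lie algebra of nilpotent matrices in $M_2(\mathbb C)$. By Engel's theorem these have a common kernel, so $\dim_{\mathbb R}\fk_i\le2$, and $\fk_i=0$ by (\ref{eqn:four}).

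In type (R), $\fk_i$ acts on $\fu$ by traceless endomorphisms. It then acts on $\bigwedge^2\fu^*\otimes\mathbb C$, preserving complex conjugation and the wedge product, which we regard as a scalar by fixing a real volume form. Define
\[
b:\fk_i\to\textstyle\bigwedge^2\fu^*\otimes\mathbb C,\qquad b(z):=z\cdot\eta.
\]
Equation (\ref{eqn:closed}) says that $\langle\ ,\ \rangle\otimes b(z)$ is the form $(x,y)\mapsto-\sigma(z,[x,y])$ on $\fl_i$. Hence $b$ is {\em complex linear} and injective.

Applying $z$ to $\eta\wedge\eta$ and to $\eta\wedge\bar\eta$, we get $b(z)\wedge\eta=0$ and $\mathrm{Re}\,(b(z)\wedge\bar\eta)=0$. The second relation holds for $Jz$ as well, so
\begin{equation}
\label{eqn:type}
b(z)\wedge\bar\eta=0\qquad(z\in\fk_i).
\end{equation}
In particular, $b(z)$ has type $(1,1)$. Now apply $z'\in\fk_i$ to (\ref{eqn:type}):
\[
(z'\cdot b(z))\wedge\bar\eta+b(z)\wedge\overline{b(z')}=0.
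\]
Subtract the same relation with $z$ and $z'$ exchanged. Since $z'\cdot b(z)-z\cdot b(z')=b([z',z])$, which satisfies (\ref{eqn:type}), we find
\[
b(z)\wedge\overline{b(z')}=b(z')\wedge\overline{b(z)}.
\]
For $z'=Jz$ this reads $b(z)\wedge\overline{b(z)}=0$. But the Hermitian form $\alpha\wedge\bar\alpha$ on the $(1,1)$-forms of $\mathbb C^2$ has signature $(1,3)$, so a complex subspace on which it vanishes has dimension at most one. Thus $\dim_{\mathbb R}\fk_i\le2$, and again $\fk_i=0$.
\end{proof}

To find the possible brackets on $\fl_i$, we need the following general fact. Part (i) is a special case of Steinberg's theorem on exterior powers of reflection representations.

\begin{lemma}
\label{lemma:products}
Let $G\subset \mathrm{GL}(E)$ be a non-trivial irreducible finite complex reflection group.
\begin{itemize}
\item[(i)] Every equivariant alternating bilinear map from $E\times E$ to $E$ or to $E^*$ is zero.
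\item[(ii)] If there is a non-zero equivariant bilinear map $E\times E\to E$, then $(G,E)\cong(\Sm,V_m\otimes\mathbb C)$ with $m\ge3$, and the map is a multiple of $*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\beta:E\times E\to E'$ be such a map. Let $w\in G$ be a complex reflection, with root $\alpha$ and eigenvalue $\zeta\ne1$. If $x$ is fixed by $w$, then $w\beta(\alpha,x)=\zeta\beta(\alpha,x)$. Since also $\beta(\alpha,\alpha)=0$, the space $\beta(\alpha,E)$ lies in the line $(w-1)E'$. Non-proportional roots give different lines, both in $E$ and in $E^*\cong\bar E$. Hence $\beta$ vanishes on every pair of roots, and the roots span $E$.

(ii) A scalar $c\in G$ must satisfy $c^2=c$, so the centre of $G$ is trivial. By the classification of Shephard and Todd \cite{ST}, an irreducible reflection group with trivial centre is either a real reflection group or a group $G(r,r,l)$ with $r,l\ge3$.

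In the latter case, the diagonal subgroup of $G$ has character group $(\mathbb Z/r\mathbb Z)^l/\langle(1,\dots,1)\rangle$ and acts on $E$ with weights $e_1,\dots,e_l$. A non-zero product requires some vector $e_i+e_j-e_h$ to have all its coordinates congruent modulo $r$. But such a vector has among its coordinates one of the pairs $\{1,0\}$, $\{1,-1\}$, $\{-1,0\}$, and $r\ge3$.

Thus $G$ is real and $E\cong E^*$. The maps in question correspond to invariant trilinear forms on $E$. These are symmetric by (i), so they correspond to invariant cubic polynomials. There are no linear invariants, and the number $3$ is a fundamental degree of an irreducible real reflection group only for the types $A_{m-1}$ with $m\ge3$, where it occurs once \cite{ST}. The invariant $\sum a_i^3$ gives the product $*$.
\end{proof}

\begin{theorem}
\label{thm:Lie}
Each ideal $\fl_i$ is either abelian or isomorphic to $\fn_m$ for some $m\ge3$. In the second case, the isomorphism respects the complex and symplectic structures and identifies $W_i$ with $\Sm$.
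\end{theorem}

\begin{proof}
Suppose that $\fd:=[\fl_i,\fl_i]$ is non-zero. It is a proper $W_i$-stable subspace of $\fl_i$, by solvability. We examine the three types in turn.

\medskip

{\em Case 1.} In type (H), there is no such subspace.

\medskip

{\em Case 2.} In type (C), both $\fd$ and $\fl_i/\fd$ are isomorphic to $E$. In particular, $\fd$ is irreducible over $\mathbb R$, hence abelian.

Consider any equivariant real bilinear map $E\times E\to E$, and decompose it into parts which are linear or antilinear in each variable. Since $E$ is not the complexification of a real representation, Lemma \ref{lemma:products}(ii) shows that $E$ is not a constituent of $E\otimes E$. This kills the bilinear part. It also kills the two mixed parts, as these correspond to equivariant maps $E\to E\otimes E$. So the map is antilinear in both variables.

Apply this to the action $\mu$ of the abelian Lie algebra $\fl_i/\fd$ on $\fd$. For $a\in E$ we obtain
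\[
i\mu(a)^2=\mu(a)\mu(ia)=\mu(ia)\mu(a)=-i\mu(a)^2.
\]
The operators $\mu(a)$ therefore commute and are nilpotent. Their common kernel is non-zero and $W_i$-stable, so it is all of $\fd$. Thus $\fd$ is central, and the bracket descends to an alternating map $E\times E\to E$. Being antilinear in both variables, it is a bilinear map $\bar E\times\bar E\to\bar E^*$. It vanishes by Lemma \ref{lemma:products}(i), a contradiction.

\medskip

{\em Case 3.} In type (R), Lemma \ref{lemma:products}(ii) shows that $(W_i,V)=(\Sm,V_m)$ with $m\ge3$, and that the bracket has the form (\ref{eqn:model}) for some non-zero alternating map $[\ ,\ ]:\fu\times\fu\to\fu$. The Jacobi identity becomes
\[
((a*b)*c)\otimes[[x,y],z]+((b*c)*a)\otimes[[y,z],x]+((c*a)*b)\otimes[[z,x],y]=0.
\]
We claim that the three trilinear maps on $V_m$ appearing here are linearly independent. If $\mathrm{pr}$ denotes the projection to $V_m$, then
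\[
(a*b)*c=\mathrm{pr}(abc)-\frac1m\langle a,b\rangle c.
\]
A linear relation with coefficients $p,q,r$ thus means that
\[
m(p+q+r)\,\mathrm{pr}(abc)=p\langle a,b\rangle c+q\langle b,c\rangle a+r\langle c,a\rangle b.
\]
Taking $a=b=c=e_1-e_2$ gives $(m-2)(p+q+r)=0$, so the left-hand side vanishes identically. Taking $a=b$ orthogonal to $c$, both non-zero, gives $p=0$. Likewise $q=r=0$, which proves the claim.

Consequently $[[x,y],z]=0$ for all $x,y,z$, and $\fu$ is a non-abelian two-step nilpotent Lie algebra of dimension four. Its centre $\fz$ cannot be one-dimensional, because the bracket would then be a non-degenerate alternating form on the three-dimensional space $\fu/\fz$. Hence $\dim\fz=2$, and $\fu$ is the sum of $\mathbb R$ and of the Heisenberg algebra.

Finally, $\langle a*b,c\rangle$ is symmetric and not identically zero, so (\ref{eqn:closed}) for $\sigma$ implies the same identity for $\eta$. If $\ell$ spans $[\fu,\fu]$, we deduce that $\eta(\fz,\ell)=0$. Since $\eta$ is a complex symplectic form on $\fu\cong\mathbb C^2$, the centre $\fz$ is the complex line through $\ell$. We have recovered all the data defining $\fn_m$.
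\end{proof}

\section{Simply connected quotients}
\label{sec:main}

We determine next the group $\Gamma$ itself, beginning with a single non-abelian factor.

\begin{lemma}
\label{lemma:lattice}
Let $\Gamma$ be a crystallographic group of affine maps of $N_m$, generated by reflections, whose group of linear parts is $\Sm$. Then $\Gamma$ is conjugate by a left translation to $\Gamma_m(S)$ for some primary Kodaira surface $S$.
\end{lemma}

\begin{proof}
Some transposition is the linear part of a reflection in $\Gamma$. By conjugation, all of them are. For $1\le i<m$, choose a reflection $\gamma_i\in\Gamma$ with linear part $(i\ i+1)$, and let $H_i\subset V_m$ be the hyperplane $a_i=a_{i+1}$.

The fixed set of $\gamma_i$ is a left coset of the subgroup $\exp(H_i\otimes\fu)$. Consider the projection $N_m\to V_m\otimes(\fu/\fz)$, whose fibres are affine spaces over $V_m\otimes\fz$. The fixed set of $\gamma_i$ projects onto a translate of $H_i\otimes(\fu/\fz)$, and it meets each fibre over this translate in a translate of $H_i\otimes\fz$. The equations of $H_1,\dots,H_{m-1}$ form a basis of $V_m^*$. Therefore the $m-1$ projections have a common point, and in the fibre over it the $m-1$ fixed sets have a common point. After conjugating by a left translation, this point is the identity. Then $\Gamma$ contains $\Sm$, and $\Gamma=\Lambda\rtimes\Sm$.

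Put
\[
\Theta:=\{u\in K\ :\ u_{12}\in\Lambda\}.
\]
As $\Lambda$ is $\Sm$-stable, we have $u_{ij}\in\Lambda$ if and only if $u\in\Theta$. Since $\Gamma$ is generated by reflections, Lemma \ref{lemma:roots} shows that these elements generate $\Lambda$. The set $\Theta$ is discrete and stable under inversion, and the identity
\[
v_{32}\,u_{12}\,v_{13}=(uv)_{12}
\]
shows that it is a subgroup of $K$.

It remains to see that $\Theta$ is cocompact. Its image spans $\fu/\fz$, because the image of $\Lambda$ spans $V_m\otimes(\fu/\fz)$. A lattice in a simply connected nilpotent group meets the centre in a lattice \cite[Chapter II]{Raghunathan}, so $\Lambda$ contains a lattice of $V_m\otimes\fz$. Applying $1-\tau$ to it, with $\tau=(1\,2)$, we see that $\Theta\cap Z$ spans $\fz$. Hence $\Theta$ is a lattice, and $\Gamma=\Gamma_m(S)$ for $S=\Theta\backslash K$.
\end{proof}

\begin{lemma}
\label{lemma:degree}
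If all the stabilizers of $\Gamma_m(S)$ on $N_m$ are generated by reflections, then $m$ divides the degree of $S$.
\end{lemma}

\begin{proof}
Let $c$ be the $m$-cycle acting by $(ca)_i=a_{i-1}$, and let $\varpi=e_1-\frac1m(1,\dots,1)$. The operator $1-c$ is invertible on $V_m$, so there is $a\in V_m$ with $a-ca=\varpi$. Comparing second coordinates gives $a_1-a_2=1/m$.

Consider the central element $p=\exp(a\otimes\lambda)$ of $N_m$. By Lemma \ref{lemma:index}, $\exp(\varpi\otimes\lambda)$ belongs to $\Lambda_m(S)$, and the map $x\mapsto\exp(\varpi\otimes\lambda)\,c(x)$ fixes $p$. The linear parts of the stabilizer of $p$ thus form a transitive subgroup of $\Sm$ generated by transpositions, which must be all of $\Sm$. In particular, for $\tau=(1\,2)$, the element
\[
p\,\tau(p)^{-1}=\exp\big((e_1-e_2)\otimes\lambda/m\big)=(\lambda/m)_{12}
\]
lies in $\Lambda_m(S)$. By Lemma \ref{lemma:index} again, $\lambda/m\in\Theta_Z$, that is, $m\mid d$.
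\end{proof}

\begin{theorem}
\label{thm:main}
Let $L$ be a simply connected Lie group with a left-invariant complex structure and a left-invariant holomorphic symplectic form, let $\Gamma$ be a crystallographic group of affine maps of $L$, and put $Y=\Gamma\backslash L$. Let $X$ be a normal compact complex space bimeromorphic to $Y$, whose regular part is simply connected and has trivial canonical bundle. Then
\[
Y\cong Y_0\times Y_{m_1}(S_1)\times\dots\times Y_{m_l}(S_l),
\]
where $Y_0$ is a finite quotient of a complex torus (possibly a point), $l\ge0$, the $S_i$ are primary Kodaira surfaces, and $m_i\ge3$.

If moreover $X$ is a resolution of $Y$, then each $m_i$ divides the degree of $S_i$, and $X$ is bimeromorphic to
\[
Y_0\times Q_{m_1}(S_1)\times\dots\times Q_{m_l}(S_l).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:global}, $\Gamma$ is generated by reflections, so the results of section \ref{sec:Lie} apply. By Proposition \ref{prop:invariants}, $L=L_1\times\dots\times L_k$, compatibly with $J$ and $\sigma$. A reflection whose linear part lies in $W_i$ acts on each $L_j$, $j\ne i$, as a left translation with a fixed point, hence trivially. Let $\Gamma_i$ be the group generated by these reflections. Then $\Gamma=\Gamma_1\times\dots\times\Gamma_k$, each $\Gamma_i$ is a crystallographic group acting on $L_i$, and $Y=\prod\Gamma_i\backslash L_i$.

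The factors with $L_i$ abelian are finite quotients of complex tori, and we let $Y_0$ be their product. By Theorem \ref{thm:Lie} and Lemma \ref{lemma:lattice}, each of the other factors is of the form $Y_m(S)$.

Suppose now that $X$ is a resolution of $Y$. By Proposition \ref{prop:local}, the stabilizers in $\Gamma$ are generated by reflections. They are products of stabilizers in the $\Gamma_i$, and every reflection lies in a single factor, so the same is true for each $\Gamma_i$. We conclude by Lemma \ref{lemma:degree} and Corollary \ref{cor:BG}.
\end{proof}

\begin{corollary}
\label{cor:irreducible}
Let $X$ be a simply connected holomorphic symplectic resolution of $\Gamma\backslash L$, with $h^{2,0}(X)=1$. Then either $X$ is bimeromorphic to a K\"ahler manifold, or $X$ is bimeromorphic to a Bogomolov--Guan manifold and $b_2(X)=6$.
\end{corollary}

\begin{proof}
Invariant holomorphic forms extend to any resolution of a finite quotient \cite{Freitag}. The symplectic forms of the factors of $Y$ therefore give linearly independent holomorphic $2$-forms on $X$, and there is only one factor. A finite quotient of a torus is bimeromorphic to a K\"ahler manifold. In the other case, $X$ and $Q_m(S)$ are bimeromorphic compact manifolds with trivial canonical bundles. They are thus isomorphic outside analytic subsets of codimension at least two, and have the same second Betti number.
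\end{proof}

\begin{remark}
In the situation of Theorem \ref{thm:main}, the group $L$ is nilpotent of step at most two. Non-nilpotent groups and nilpotent groups of higher step are thus excluded, whatever the dimension. So are the non-abelian complex Lie groups, since the derived algebra $V_m\otimes[\fu,\fu]$ of $\fn_m$ is not $J$-stable.
\end{remark}

\begin{remark}
If $\pi_1(X_\reg)$ is only assumed to be finite, then the subgroup $R$ of Proposition \ref{prop:global} has finite index in $\Gamma$. The proof above gives the same product decomposition for the finite cover $R\backslash L$ of $Y$.
\end{remark}

\begin{example}
For singular $X$, it is not enough that $X$ itself be simply connected. Let $L$ be the product of the complex Heisenberg group and of $\mathbb C$, with
\[
\sigma=dz_1\wedge(dz_3-z_1dz_2)+dz_2\wedge dz_4.
\]
Let $\zeta=e^{2\pi i/3}$, and let $\Gamma$ be generated by the lattice of points with coordinates in $\mathbb Z[\zeta]$ and by the automorphism $\mathrm{diag}(\zeta,\zeta,\zeta^2,\zeta^2)$. As a real orbifold, $Y$ is the one studied by Fern\'andez and Mu\~noz \cite{FM}, who show that it is simply connected. However, $\Gamma$ contains no reflections.
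\end{example}

\section{Arbitrary finite quotients of nilmanifolds}
\label{sec:nil}

In this section, $M=\Lambda\backslash L$ is a compact nilmanifold with a left-invariant complex structure $J$, and no symplectic form is given. The structure $J$ is called {\em nilpotent} if there is a chain of $J$-stable ideals $0=\fa_0\subset\fa_1\subset\dots\subset\fa_r=\fl$ with $[\fl,\fa_j]\subset\fa_{j-1}$ \cite{CFGU}. This holds for instance for complex parallelizable nilmanifolds, and for abelian complex structures. We shall use the fact that the derivative of a smooth function on $M$ along a left-invariant vector field has mean zero with respect to the Haar measure.

\begin{lemma}
\label{lemma:affine}
If $J$ is nilpotent, then every biholomorphism of $M$ lifts to a map $x\mapsto g\varphi(x)$, where $g\in L$ and $\varphi$ is an automorphism of $L$ preserving $J$.
\end{lemma}

\begin{proof}
Let $F:L\to L$ be a lift. It induces an automorphism of $\Lambda$, which extends to an automorphism $\psi$ of $L$ by Malcev's theorem \cite[Chapter II]{Raghunathan}. Thus $F(\gamma x)=\psi(\gamma)F(x)$ for $\gamma\in\Lambda$. Put $A_j=\exp\fa_j$. We show by descending induction on $j$ that
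\[
F(x)=\psi(x)\,g\,u(x),
\]
with $g\in L$ constant and $u:M\to A_j$ smooth. This is clear for $j=r$.

Assume it for $j$, and reduce modulo $A_{j-1}$. Then $u$ becomes a function $\bar u$ with values in the complex vector space $\fa_j/\fa_{j-1}$, which is central in $L/A_{j-1}$. In left-invariant frames, the differential of the holomorphic map $F:L\to L/A_{j-1}$ is $C+d\bar u$, where $C:\fl\to\fl/\fa_{j-1}$ is constant. This sum is complex linear at each point. Taking the mean over $M$, we see that $C$ is complex linear. Hence $\bar u$ is holomorphic, and therefore constant. Absorbing the constant in $g$ completes the induction.

For $j=0$ we get $F(x)=g\varphi(x)$ with $\varphi(x)=g^{-1}\psi(x)g$, and $\varphi$ is holomorphic because $F$ is.
\end{proof}

\begin{theorem}
\label{thm:nil}
Let $M$ be a compact nilmanifold with a nilpotent complex structure, and let $G$ be any finite group of biholomorphisms of $M$. If $M/G$ has a simply connected holomorphic symplectic resolution $X$, then $X$ is bimeromorphic to a product of a finite quotient of a complex torus and of Bogomolov--Guan manifolds.
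\end{theorem}

\begin{proof}
Let $\dim M=2n$. The pull-back of the symplectic form under the meromorphic map $M\dashrightarrow X$ extends, by Hartogs' theorem, to a $G$-invariant closed holomorphic $2$-form $\tau$ on $M$. It is generically non-degenerate, so $\int_M\tau^n\wedge\bar\tau^n\ne0$.

We average $\tau$ as in \cite{Belgun}: for left-invariant vector fields $x,y$, let $\sigma(x,y)$ be the mean of the function $\tau(x,y)$ over $M$. This operation preserves types and commutes with $d$. It also commutes with $G$, by Lemma \ref{lemma:affine}. Left-invariant forms compute the de Rham cohomology of $M$ \cite{Nomizu} and are unchanged by averaging, so $\sigma$ is cohomologous to $\tau$. Therefore $\sigma^n\ne0$, and $\sigma$ is a left-invariant holomorphic symplectic form preserved by $G$. The lifts of the elements of $G$ to $L$ now form a crystallographic group, and Theorem \ref{thm:main} applies.
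\end{proof}

\begin{remark}
The nilpotency of $J$ was used only through Lemma \ref{lemma:affine}. Theorem \ref{thm:nil} thus holds for every left-invariant complex structure on a nilmanifold, as long as the elements of $G$ lift to compositions of left translations and automorphisms of $L$.
\end{remark}

\end{document}
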